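\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Post}{\operatorname{Post}}
\newcommand{\s}{\underline{s}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\title[Approximating postsingularly finite exponentials]
{A short proof of dynamical approximation for postsingularly finite exponentials}
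\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mukundan proved that a postsingularly finite map $\lambda\exp(z)$ is a limit of polynomials $\lambda_d(1+z/d)^d$ with the same postsingular dynamics, located by parameter rays whose angles are given by one rational function of $d$. We give a short proof of this theorem, including the statement about angles. The parameters come from Hurwitz's theorem, and the angles from inverse branches on a fixed half-plane. We use neither Thurston theory nor the theory of rays of exponential maps.
\end{abstract}

\maketitle

\section{Introduction}

The exponential map $p_\lambda(z)=\lambda\exp(z)$ is the limit of the unicritical polynomials $p_{d,\lambda}(z)=\lambda(1+z/d)^d$, and it is natural to ask how much of the dynamics survives in this limit. For hyperbolic components and certain parameter rays, convergence was established in \cite{BDHRGH}. On the combinatorial side, Benini \cite[Theorem~4.6]{Benini} compared the patterns in which preperiodic parameter rays land for exponentials and for polynomials of high degree.

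This article concerns \emph{postsingularly finite} (psf) maps. Each map $f$ above has $0$ as its only singular value, and is psf if the orbit $\Post(f)=\{0,f(0),f^2(0),\dots\}$ is finite. Mukundan \cite{Mukundan} showed that a psf exponential is a limit of psf unicritical polynomials with the same postsingular dynamics, and located these polynomials by parameter rays. Her proof starts from the classification of psf exponentials \cite{LSV}, compares spiders of different degrees, and shows that the associated Thurston pullback operators converge on Teichm\"uller space. Mukundan, Prochorov and Reinke \cite{MPR} approximate arbitrary psf entire maps, again by means of pullback operators; their theorem makes no statement about angles. Here we prove the full theorem of \cite{Mukundan} by classical function theory.

\subsection{Results}

\begin{maintheorem}[{\cite{Mukundan}}]\label{thm:A}
Suppose that $\lambda\in\C^*$ and that $p_\lambda$ is psf. Then there are integers $D\geq2$ and $\ell,k\geq1$ and a polynomial $q\in\Z[X]$ with $\deg q\leq\ell+k-2$, all depending only on $\lambda$, and parameters $\lambda_d,c_d$ for $d\geq D$, with the following properties.
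\begin{enumerate}
\item $p_{d,\lambda_d}\to p_\lambda$ locally uniformly on $\C$.
\item $p_{d,\lambda_d}$ is postcritically finite, and its restriction to $\Post(p_{d,\lambda_d})$ is conjugate to the restriction of $p_\lambda$ to $\Post(p_\lambda)$.
\item $z^d+c_d$ is affine conjugate to $p_{d,\lambda_d}$, and the degree $d$ parameter ray at angle
\[
\theta_d=\frac{q(d)}{d^\ell(d^k-1)}
\]
lands at $c_d$.
\end{enumerate}
\end{maintheorem}

In \cite{Mukundan} the formula in (3) is stated after multiplication by $d-1$.

Fix a psf map $f=p_\lambda$ for the rest of the paper. Let $\ell$ be the preperiod and $m$ the eventual period of $0$, and let $a=f^\ell(0)$. Since $f$ omits $0$, we have $\ell\geq1$. The first step gives (1) and (2).

\begin{lemma}\label{lem:parameters}
There are parameters $\lambda_d\to\lambda$ such that, for all large $d$, the point $0$ has preperiod $\ell$ and eventual period $m$ under $f_d:=p_{d,\lambda_d}$.
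\end{lemma}

For (3) we work on a right half-plane $H$ that avoids all the postsingular sets. The branches of $f^{-n}$ on $H$ are iterated logarithms, so they are labelled by words $w\in\Z^n$. We call them $G_w$. For large $d$, the same word labels a branch $G_{d,w}$ of $f_d^{-n}$ (see Section~\ref{sec:branches}). We write $|w|$ for the length of $w$, $w^n$ for its $n$-fold repetition, and $\overline w$ for its infinite repetition.

\begin{lemma}\label{lem:word}
There is a word $v$, whose length $k$ is a positive multiple of $m$, such that $G_{v^n}\to a$ locally uniformly on $H$ as $n\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:persist}
Given such a word $v$, there is a word $u$ of length $\ell$ such that, for every sufficiently large $d$, we have $G_{d,uv^n}\to0$ locally uniformly on $H$ as $n\to\infty$.
\end{lemma}

The point of Lemma~\ref{lem:persist} is that the same words serve in all large degrees. This holds because convergence to $0$ is forced by three open conditions, which can be checked on the exponential map. Writing $u\overline v=s_1s_2\dots$, we then find that the angle in Theorem~\ref{thm:A} is $\sum_n s_nd^{-n}$.

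Lemma~\ref{lem:word} is a version of the theorem of Schleicher and Zimmer \cite{SZ} that a dynamic ray lands at the singular value of a psf exponential; see \cite{MB,BL,BR} for generalizations. We prove it here from scratch. Our proof combines two known ideas: passing to the linearizing coordinate, as Eremenko and Levin \cite{EL} and Hubbard \cite{Hubbard} do for polynomials, and using the shrinking of pullbacks to confine the combinatorics to a finite set, as in the work of Benini and Lyubich \cite{BL} and Benini and Rempe \cite{BR}. Lemma~\ref{lem:persist} adapts to varying degree the argument of Douady and Hubbard that landing at a repelling point is stable (see \cite{DH} and \cite[Lemma~2.2]{Schleicher}).

\subsection{Organization of the paper}
Section~\ref{sec:background} lists the classical facts that we use. Lemmas~\ref{lem:parameters}, \ref{lem:word} and \ref{lem:persist} are proved in Sections~\ref{sec:parameters}, \ref{sec:word} and \ref{sec:persist}. In Section~\ref{sec:main} we read off the angles and deduce Theorem~\ref{thm:A}.

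\section{Background}\label{sec:background}

\subsection{Normal families}\label{sec:normal}
The univalent functions without zeros on a domain $\Delta\subsetneq\C$ form a normal family, the constant $\infty$ being allowed as a limit. Indeed, Koebe's theorem gives $|g'(z)|\leq4|g(z)|/\operatorname{dist}(z,\partial\Delta)$, so the spherical derivatives are locally bounded. Hence \emph{Vitali's theorem} applies: if a sequence of such functions has a finite pointwise limit on a set that accumulates in $\Delta$, then it converges locally uniformly on $\Delta$.

\subsection{Poincar\'e functions}\label{sec:poincare}
If an entire function $g$ fixes a point $a$ with multiplier $\rho$, and $|\rho|>1$, then there is an entire function $\Phi$ with $\Phi(0)=a$, $\Phi'(0)=1$ and $\Phi(\rho\zeta)=g(\Phi(\zeta))$. It is the inverse of the Koenigs coordinate, extended by the functional equation \cite[\S8]{Milnor}.

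\subsection{Dynamics of unicritical polynomials}
If $z^d+c$ has a bounded critical orbit, its B\"ottcher coordinate $\varphi_c$ conjugates it on the basin of infinity to $z^d$ on $\{|z|>1\}$, and $\varphi_c(z)/z\to1$ as $z\to\infty$ \cite[\S9]{Milnor}. The \emph{dynamic ray} at angle $\theta$ is the curve $t\mapsto\varphi_c^{-1}(e^{t+2\pi i\theta})$, $t>0$. It \emph{lands} if it has a limit as $t\to0$. About parameter rays we need only the following standard fact, due to Douady and Hubbard \cite{DH} for $d=2$.

\begin{theorem}[{\cite[Theorem~1.1(6)]{EMS}}]\label{thm:landing}
Let $c$ be strictly preperiodic under $z^d+c$, and let $\theta$ be strictly preperiodic under multiplication by $d$ modulo $1$. If the dynamic ray of $z^d+c$ at angle $\theta$ lands at $c$, then so does the degree $d$ parameter ray at angle $\theta$.
\end{theorem}

\section{Proof of Lemma~\ref{lem:parameters}}\label{sec:parameters}

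\subsection{Construction of $\lambda_d$}
\begin{proof}[Proof of Lemma~\ref{lem:parameters}]
The polynomials $Q_d(\mu)=p_{d,\mu}^{\ell+m}(0)-p_{d,\mu}^{\ell}(0)$ converge locally uniformly to the entire function $Q(\mu)=p_\mu^{\ell+m}(0)-p_\mu^\ell(0)$. We have $Q(\lambda)=0$, and $Q(1)>0$ because $e^x>x$ for real $x$. By Hurwitz's theorem, $Q_d$ has zeros $\lambda_d\to\lambda$. The points $f_d^n(0)$ with $0\leq n<\ell+m$ converge to the distinct points $f^n(0)$, so they are distinct for large $d$.
\end{proof}

\subsection{Construction of $G_{d,w}$}\label{sec:branches}
From now on $d$ is either a large integer or $\infty$. We put $f_\infty=f$ and $\lambda_\infty=\lambda$, and usually omit the subscript $\infty$. Choose logarithms $\kappa_d$ of $\lambda_d$ with $\kappa_d\to\kappa$. Choose $R$ so that all the sets $P_d=\Post(f_d)$ lie in $\{|z|<R\}$; in particular $|\lambda_d|<R$. Let
\[
H=\{\Re z>R\},\qquad F=\{\Re z\geq R+1\}.
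\]
A \emph{branch} of $f_d^{-n}$ is a holomorphic function $g$ on a domain with $f_d^n\circ g=\id$. Since $f_d^n$ is a covering over $\C\setminus P_d$, every branch on a subdomain of $H$ extends to $H$. Branches on $H$ are univalent, and they have no zeros because $f_d^n(0)\notin H$. So Section~\ref{sec:normal} applies to them.

For $j\in\Z$ and $z\in H$, put $\xi=\Log z-\kappa_d+2\pi ij$, where $\Log$ is the principal logarithm. Define branches of $f_d^{-1}$ by
\[
L_{d,j}(z)=d\,(e^{\xi/d}-1)\quad(d<\infty),\qquad L_{\infty,j}(z)=\xi .
\]
Then $L_{d,j}\to L_j$ locally uniformly on $H$ as $d\to\infty$.

\begin{definition}
An integer $j$ is \emph{$d$-admissible} if $|2\pi j-\Im\kappa_d|+\pi/2\leq\sqrt d$. A word or sequence is $d$-admissible if all its entries are.
\end{definition}

Any given word is $d$-admissible for all large $d$, including $d=\infty$. Let $j$ be $d$-admissible and $z\in H$. Then $\Re\xi>\ln(|z|/R)>0$ and $|\Im\xi|\leq\sqrt d$. For finite $d$ the inequalities $e^x\geq1+x$ and $\cos y\geq1-y^2/2$ give
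\[
\Re L_{d,j}(z)\geq(d+\Re\xi)\Big(1-\frac1{2d}\Big)-d\geq\frac{\Re\xi-1}{2},
\]
and the resulting bound is trivial for $d=\infty$. Put $T_0=R$, $T_{n+1}=Re^{2T_n+3}$ and $H_n=\{z\in H:|z|>T_n\}$. These sets are connected and independent of $d$, and $H_0=H$. The bound gives $\Re L_{d,j}>T_n+1$ on $H_{n+1}$, so
\begin{equation}\label{eq:nest}
L_{d,j}(H_{n+1})\subset H_n\cap F .
\end{equation}

\begin{definition}
For a $d$-admissible word $w=s_1\dots s_n$, let $L_{d,w}=L_{d,s_1}\circ\dots\circ L_{d,s_n}$. By \eqref{eq:nest} this is a branch of $f_d^{-n}$ on $H_n$. Its extension to $H$ is denoted by $G_{d,w}$.
\end{definition}

\begin{proposition}\label{prop:branches}
\leavevmode
\begin{enumerate}
\item For $d$-admissible words $w,w'$, we have $G_{d,ww'}=G_{d,w}\circ L_{d,w'}$ on $H_{|w'|}$, and $f_d^{|w|}\circ G_{d,ww'}=G_{d,w'}$ on $H$.
\item For each word $w$, we have $G_{d,w}\to G_w$ locally uniformly on $H$ as $d\to\infty$.
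\item Every branch of $f^{-n}$ on $H$ equals $G_w$ for exactly one $w\in\Z^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The identities in (1) hold on $H_{|ww'|}$ and extend by the identity theorem. The convergence in (2) holds on $H_{|w|}$ and extends by Vitali's theorem. For (3), let $g$ be a branch of $f^{-(n+1)}$. By induction $f\circ g=G_w$ for a unique $w\in\Z^n$. On the connected set $H_{n+1}$, the function $g-L_0\circ L_w$ takes values in $2\pi i\Z$, so it is a constant $2\pi ij$. Thus $g=G_{jw}$, and $g$ determines both $j$ and $w$.
\end{proof}

\section{Proof of Lemma~\ref{lem:word}}\label{sec:word}

This section involves only the exponential map $f$. Let $\rho=(f^m)'(a)$.

\subsection{Limits of inverse branches}
The next two facts are classical, and have quick proofs in our setting.

\begin{proposition}\label{prop:constant}
Let $g_j$ be a branch of $f^{-n_j}$ on $H$, where $n_j\to\infty$. If $g_j$ converges locally uniformly to $g\colon H\to\C$, then $g$ is constant.
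\end{proposition}

\begin{proof}
Since $f(H)$ contains all points of large modulus, there is $b\in H$ with $f(b)\in2\pi i\Z$. Then $f^n(b)\in P$ for $n\geq2$. If $g$ is not constant, Rouch\'e's theorem gives a neighborhood $V$ of $g(b)$ that lies in $g_j(H)$ for all large $j$. Fix $j_0$ with $g_{j_0}(b)\in V$. For large $j$, the point $f^{n_j}(g_{j_0}(b))=f^{n_j-n_{j_0}}(b)$ lies in both $H$ and $P$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:repelling}
$|\rho|>1$.
\end{proposition}

\begin{proof}
Take a simply connected domain $\Delta\supset H$ with $\Delta\cap P=\{a\}$. Starting from $g_0=\id$, we construct branches $g_n$ of $f^{-n}$ on $\Delta$ such that $g_n(a)$ belongs to the cycle of $a$. Such a branch has no zeros: $g_n(z)=0$ would give $z=f^n(0)\in P$, so $z=a$, whereas $0$ is not periodic. Hence we can take $g_{n+1}$ to be the logarithm of $g_n/\lambda$ whose value at $a$ is in the cycle.

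The maps $g_{mn}$ fix $a$ and form a normal family. All their limit functions are constant by Proposition~\ref{prop:constant}, so $\rho^{-n}=g_{mn}'(a)\to0$.
\end{proof}

\subsection{Sheets of the Poincar\'e function}
Let $\Phi$ be the Poincar\'e function of $f^m$ at $a$, so that
\begin{equation}\label{eq:poincare}
\Phi(\zeta)=f^{mn}\big(\Phi(\rho^{-n}\zeta)\big)\qquad(n\geq0).
\end{equation}
Since $f'$ has no zeros and $\Phi'(0)=1$, this shows that $\Phi'$ has no zeros.

\begin{definition}
A \emph{sheet} is a holomorphic map $\tau\colon H\to\C$ with $\Phi\circ\tau=\id$. Its \emph{size} is $\|\tau\|=\min_F|\tau|$.
\end{definition}

A sheet is univalent, has no zeros because $a\notin H$, and satisfies $\tau(z)\to\infty$ as $z\to\infty$. So the minimum exists and is positive.

\begin{proposition}\label{prop:sheets}
The images of the sheets partition the nonempty set $\Phi^{-1}(H)$ into open sets. For each $C$, only finitely many sheets have size at most $C$.
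\end{proposition}

\begin{proof}
The set $\Phi^{-1}(H)$ is nonempty because $\Phi(\C)$ is dense. Let $\Phi(\zeta)=x\in H$, and let $\tau$ be the local inverse of $\Phi$ with $\tau(x)=\zeta$. By \eqref{eq:poincare}, $\Phi\circ(\rho^{-n}\tau)$ extends to a branch $g_n$ of $f^{-mn}$ on $H$. We have $g_n\to a$ near $x$, and hence locally uniformly on $H$ by Vitali's theorem. Let $\chi$ be the local inverse of $\Phi$ with $\chi(a)=0$. Given a disk $B\ni x$ with $\overline B\subset H$, the map $\rho^n\chi\circ g_n$ is defined on $B$ for large $n$ and agrees with $\tau$ near $x$. Such disks exhaust $H$, so $\tau$ extends to a sheet. It is the only sheet whose image contains $\zeta$, since any such sheet agrees with $\tau$ near $x$.

Finally, the compact set $\Phi^{-1}(F)\cap\{|\zeta|\leq C\}$ meets only finitely many members of this open partition.
\end{proof}

Let $\tau$ be a sheet. Then $\Phi\circ(\rho^{-1}\tau)$ is a branch of $f^{-m}$, so it equals $G_w$ for some $w\in\Z^m$. On $H_m$ it equals $L_w$, and takes values in $F$ by \eqref{eq:nest}. The connected set $\rho^{-1}\tau(H_m)$ therefore lies in the image of a single sheet $\tau^*$, and
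\begin{equation}\label{eq:star}
\rho^{-1}\tau=\tau^*\circ L_w\quad\text{on }H_m .
\end{equation}

\begin{proposition}\label{prop:descent}
$\|\tau^*\|<\|\tau\|$ for all but finitely many sheets $\tau$.
\end{proposition}

\begin{proof}
Suppose that $\|\tau_j^*\|\geq\|\tau_j\|$ for a sequence of distinct sheets, and choose $x_j\in F$ with $|\tau_j(x_j)|=\|\tau_j\|$. Since $L_w(H_m)\subset F$, equation \eqref{eq:star} gives
\begin{equation}\label{eq:gap}
|\tau_j(y)|\geq|\rho|\,\|\tau_j^*\|\geq|\rho|\,|\tau_j(x_j)|\qquad\text{for all }y\in H_m .
\end{equation}
In particular $x_j$ lies in the compact set $F\setminus H_m$, and we may assume that $x_j\to x\in F$.

By Proposition~\ref{prop:sheets}, $\|\tau_j\|\to\infty$. So there are $n_j\to\infty$ such that $h_j=\rho^{-n_j}\tau_j$ satisfies $1\leq|h_j(x_j)|<|\rho|$. By normality we may assume that $h_j$ converges locally uniformly to a holomorphic function $h$. Then $|h(x)|\geq1$, and $|h|\geq|\rho|\,|h(x)|$ on $H_m$ by \eqref{eq:gap}, so $h$ is not constant. Thus the branches $\Phi\circ h_j$ of $f^{-mn_j}$ have the nonconstant limit $\Phi\circ h$, contrary to Proposition~\ref{prop:constant}.
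\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:word}]
By Propositions~\ref{prop:sheets} and \ref{prop:descent}, for large $C$ the sheets of size at most $C$ form a nonempty finite set that $\tau\mapsto\tau^*$ maps into itself. So this map has a cycle $\tau_0,\tau_1,\dots,\tau_r=\tau_0$. Write \eqref{eq:star} as $\rho^{-1}\tau_{j-1}=\tau_j\circ L_{w_j}$, and put $v=w_r\dots w_1$ and $k=rm$. Going around the cycle $n$ times gives $\rho^{-rn}\tau_0=\tau_0\circ L_{v^n}$ on $H_{kn}$. Applying $\Phi$, we obtain
\[
G_{v^n}=\Phi\circ(\rho^{-rn}\tau_0)
\]
on $H_{kn}$, and therefore on $H$. The right side tends to $\Phi(0)=a$ locally uniformly.
\end{proof}

\section{Proof of Lemma~\ref{lem:persist}}\label{sec:persist}

\subsection{Three open conditions}
The maps $f^\ell$ and $f^{\ell+k}$ both send $0$ to $a$, and $|(f^{\ell+k})'(0)|>|(f^\ell)'(0)|>0$ by Proposition~\ref{prop:repelling}. So there is an open disk $U$ centered at $0$ such that both maps are univalent near $\overline U$ and $f^\ell(\overline U)\subset f^{\ell+k}(U)$.

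Fix $x\in H_k$, and an open disk $B$ with $\overline B\subset H$ that contains $x$ and $L_v(x)$. Since $G_{v^n}\to a$, there is $N$ with $G_{v^N}(\overline B)\subset f^\ell(U)$. The map $(f^\ell|U)^{-1}\circ G_{v^N}$ is a branch of $f^{-(\ell+kN)}$ near $\overline B$. By Proposition~\ref{prop:branches}(1) and (3), it equals $G_{uv^N}$ for a word $u$ of length $\ell$. Thus the following hold for $d=\infty$:
\begin{enumerate}
\item[(a)] $f_d^{\ell+k}$ is univalent on $U$, and $f_d^\ell(\overline U)\subset f_d^{\ell+k}(U)$;
\item[(b)] $L_{d,v}(x)\in B$;
\item[(c)] $G_{d,uv^N}(\overline B)\subset U$.
\end{enumerate}
They also hold for all large finite $d$. For (a) this follows from $f_d\to f$ and the theorems of Hurwitz and Rouch\'e. For (b) and (c) it follows from Proposition~\ref{prop:branches}(2).

\subsection{Convergence to the critical value}
\begin{proof}[Proof of Lemma~\ref{lem:persist}]
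Fix $d$ so large that $uv$ is $d$-admissible and (a)--(c) hold. By (a), the map
\[
\psi=(f_d^{\ell+k}|U)^{-1}\circ f_d^\ell
\]
sends $U$ into a compact subset of $U$. It fixes $0$, by Lemma~\ref{lem:parameters} and because $m$ divides $k$. By the Schwarz lemma, $\psi^n\to0$ on $U$.

Write $g_n=G_{d,uv^n}$, and suppose that $g_n(B)\subset U$; by (c) this is true for $n=N$. Proposition~\ref{prop:branches}(1) gives
\[
g_{n+1}=g_n\circ L_{d,v}\ \text{ near }x,\qquad
f_d^{\ell+k}\circ g_{n+1}=G_{d,v^n}=f_d^\ell\circ g_n .
\]
By (b) and the first identity, $g_{n+1}$ maps a neighborhood of $x$ into $U$. The second identity then shows that $g_{n+1}=\psi\circ g_n$ near $x$, and hence on all of $B$. In particular $g_{n+1}(B)\subset U$.

By induction, $g_{N+n}=\psi^n\circ g_N\to0$ on $B$. Vitali's theorem extends the convergence to $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:main}

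Write $u\overline v=s_1s_2\dots$. Replacing every $\kappa_d$ by $\kappa_d-2\pi is_1$ leaves the branches and their admissibility unchanged, and subtracts $s_1$ from every entry of their labels. So we may assume that $s_1=0$.

Let $d$ be finite, and put
\[
c_d=\exp\Big(\frac{\kappa_d-\ln d}{d-1}\Big).
\]
Since $dc_d^{\,d-1}=\lambda_d$, the map $z\mapsto c_d(1+z/d)$ conjugates $f_d$ to $z^d+c_d$, and it sends $0$ to $c_d$. For a $d$-admissible sequence $\underline e=e_1e_2\dots$, let $\theta(\underline e)=\sum_{n\geq1}e_nd^{-n}$. Let $\gamma_{\underline e}(t)$, $t>0$, be the dynamic ray at this angle, carried to the plane of $f_d$ by the conjugacy. As $d\,\theta(j\underline e)=j+\theta(\underline e)$, we have $f_d(\gamma_{j\underline e}(t/d))=\gamma_{\underline e}(t)$.

\begin{proposition}\label{prop:rays}
For each $d$-admissible sequence $\underline e$ there is $t_0>0$ such that $\gamma_{\underline e}([t_0,\infty))\subset H$ and, for all $d$-admissible words $w$,
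\[
G_{d,w}(\gamma_{\underline e}(t))=\gamma_{w\underline e}\big(t/d^{|w|}\big)\qquad(t\geq t_0).
\]
\end{proposition}

\begin{proof}
As $t\to\infty$ we have $\gamma_{\underline e}(t)\sim(d/c_d)\exp(t+2\pi i\theta(\underline e))$. So the ray tends to $\infty$ with limiting argument
\[
\alpha(\underline e)=\sum_{n\geq1}\frac{2\pi e_n-\Im\kappa_d}{d^n},
\qquad\text{where}\quad|\alpha(\underline e)|\leq\frac{\sqrt d}{d-1}<\frac\pi2 .
\]
Hence $\gamma_{\underline e}([t_0,\infty))\subset H$ for some $t_0$.

Let $j$ be $d$-admissible. The points $L_{d,j}(\gamma_{\underline e}(t))$ and $\gamma_{j\underline e}(t/d)$ have the same image under $f_d$, so they differ by a rotation about $-d$ through a multiple of $2\pi/d$. Both tend to $\infty$ with limiting argument $(\alpha(\underline e)+2\pi j-\Im\kappa_d)/d=\alpha(j\underline e)$, so they coincide for large $t$. By induction on $|w|$, the stated identity holds for large $t$. Its two sides are lifts of the curve $\gamma_{\underline e}|[t_0,\infty)$ under $f_d^{|w|}$, which is a covering over $H$. They therefore agree for all $t\geq t_0$.
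\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $D$ so that Lemmas~\ref{lem:parameters} and \ref{lem:persist} apply to all $d\geq D$. Lemma~\ref{lem:parameters} gives (1) and (2), with the conjugacy $f^n(0)\mapsto f_d^n(0)$.

Fix $d\geq D$, and apply Proposition~\ref{prop:rays} with $\underline e=\overline v$ and $w=uv^n$. By Lemma~\ref{lem:persist},
\[
\gamma_{u\overline v}\big(t/d^{\ell+kn}\big)=G_{d,uv^n}(\gamma_{\overline v}(t))\longrightarrow0\qquad(n\to\infty),
\]
uniformly for $t\in[t_0,d^kt_0]$. Hence $\gamma_{u\overline v}(t)\to0$ as $t\to0$. In other words, the dynamic ray of $z^d+c_d$ at angle $\theta_d:=\theta(u\overline v)$ lands at $c_d$. Summing the series and using $s_1=0$, we get
\[
\theta_d=\frac{q(d)}{d^\ell(d^k-1)},\qquad
q(X)=(X^k-1)\sum_{n=2}^{\ell}s_nX^{\ell-n}+\sum_{n=1}^{k}s_{\ell+n}X^{k-n}.
\]
The polynomial $q\in\Z[X]$ does not depend on $d$, and $\deg q\leq\ell+k-2$ because $\ell\geq1$. The rational angle $\theta_d$ is not periodic, since the landing point $c_d$ of its ray is strictly preperiodic. By Theorem~\ref{thm:landing}, the parameter ray at angle $\theta_d$ lands at $c_d$. This proves (3).
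\end{proof}

\begin{remark}
Let $u,v$ be any words such that $|u|=\ell$, $|v|$ is a positive multiple of $m$, and $G_{uv^n}\to0$ locally uniformly on $H$. Then (c) holds for $d=\infty$ and large $N$, so the proof applies to these words. This is the case whenever the dynamic ray of $f$ with external address $\s=u\overline v$, in the sense of \cite{SZ}, lands at $0$. Indeed, the maps $G_{uv^n}$ then tend to $0$ pointwise on a tail of the ray with address $\overline v$, and Vitali's theorem applies. So every such address gives angles $\theta_d=\sum_ns_nd^{-n}$. Negative entries keep their sign in this sum, whereas \cite{Mukundan} replaces them by the digits $d+s_n$.
\end{remark}

\begin{example}[compare \cite{Mukundan}]
Let $\lambda=2\pi ij$ with $j\geq1$, and $\kappa=\Log\lambda$. Here $\ell=m=1$ and $a=\lambda$. For $\mu\neq0$ the equation $Q_d(\mu)=0$ reads $(1+\mu/d)^d=1$, so $\lambda_d=d(e^{2\pi ij/d}-1)$. The map $z\mapsto\Log z-\kappa+\lambda$ fixes $\lambda$, and sends both $H$ and the upper half-plane into $\{\Im z>\pi\}$. By the Schwarz lemma its iterates $G_{j^n}$ tend to $\lambda$, and so $G_{0j^n}=G_{j^{n+1}}-\lambda\to0$. Thus $u=0$, $v=j$, $q(X)=j$ and $\theta_d=j/(d(d-1))$.
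\end{example}

\begin{thebibliography}{BDH+00}

\bibitem[Ben11]{Benini}
A.~M. Benini, \emph{Triviality of fibers for Misiurewicz parameters in the exponential family}, Conform. Geom. Dyn. \textbf{15} (2011); arXiv:0907.5460.

\bibitem[BL14]{BL}
A.~M. Benini and M.~Lyubich, \emph{Repelling periodic points and landing of rays for post-singularly bounded exponential maps}, Ann. Inst. Fourier \textbf{64} (2014); arXiv:1208.0147.

\bibitem[BR20]{BR}
A.~M. Benini and L.~Rempe, \emph{A landing theorem for entire functions with bounded post-singular sets}, Geom. Funct. Anal. \textbf{30} (2020), 1465--1530.

\bibitem[BDH+00]{BDHRGH}
C.~Bodel\'on, R.~L. Devaney, M.~Hayes, G.~Roberts, L.~R. Goldberg and J.~H. Hubbard, \emph{Dynamical convergence of polynomials to the exponential}, J. Differ. Equations Appl. \textbf{6} (2000), 275--307.

\bibitem[DH85]{DH}
A.~Douady and J.~H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes I, II}, Publ. Math. Orsay, 1984--1985.

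\bibitem[EMS16]{EMS}
D.~Eberlein, S.~Mukherjee and D.~Schleicher, \emph{Rational parameter rays of the Multibrot sets}, in: Dynamical Systems, Number Theory and Applications, World Scientific, 2016; arXiv:1410.6729.

\bibitem[EL89]{EL}
A.~Eremenko and G.~Levin, \emph{Periodic points of polynomials}, Ukrainian Math. J. \textbf{41} (1989), 1258--1262.

\bibitem[Hub93]{Hubbard}
J.~H. Hubbard, \emph{Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz}, in: Topological Methods in Modern Mathematics, Publish or Perish, 1993, 467--511.

\bibitem[LSV08]{LSV}
B.~Laubner, D.~Schleicher and V.~Vicol, \emph{A combinatorial classification of postsingularly finite complex exponential maps}, Discrete Contin. Dyn. Syst. \textbf{22} (2008), 663--682.

\bibitem[MB10]{MB}
H.~Mihaljevi\'c-Brandt, \emph{A landing theorem for dynamic rays of geometrically finite entire functions}, J. London Math. Soc. \textbf{81} (2010); arXiv:0707.4135.

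\bibitem[Mil06]{Milnor}
J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem[Muk23]{Mukundan}
M.~Mukundan, \emph{Dynamical approximation of postsingularly finite exponentials}, arXiv:2305.18245 (2023).

\bibitem[MPR23]{MPR}
M.~Mukundan, N.~Prochorov and B.~Reinke, \emph{Dynamical approximations of postsingularly finite entire maps}, arXiv:2305.17793 (2023).

\bibitem[Sch00]{Schleicher}
D.~Schleicher, \emph{Rational parameter rays of the Mandelbrot set}, Ast\'erisque \textbf{261} (2000), 405--443.

\bibitem[SZ03]{SZ}
D.~Schleicher and J.~Zimmer, \emph{Periodic points and dynamic rays of exponential maps}, Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003), 327--354.

\end{thebibliography}
\end{document}
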